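\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MST}{\mathsf{MST}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\diam}{\mathrm{diam}}

\title{Walkers vs Snowflakes: Optimal Fault-Tolerant, Sparse and Light Spanners from Markov Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a metric of doubling dimension $\dim$, a spanner of large stretch $t$ may need $2^{\Omega(\dim/t)}$ edges per point. Better trade-offs are known for $\ell_p$ spaces. They rely on hashing schemes and maps specific to these spaces, and the matching lower bounds apply only to paths with two hops.

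We show that one intrinsic property suffices for such an improvement: random walks in the metric move slowly. Every $n$-point metric of Markov type $p$ has, for all $t$ above a constant, a $k$-fault-tolerant $t$-spanner with $O((k+2^{O(\dim/t^p)})n)$ edges and lightness $O(k^2+2^{O(\dim/t^p)})$. This trade-off is optimal for the class, with no restriction on hops. In particular, the worst-case size of a $t$-spanner is $n^{1+\Theta(1/t^p)}$ in the $p$-Wasserstein space for $1<p\le 2$, and $n^{1+\Theta(1/t^2)}$ in spaces of nonnegative curvature. For $L_q$ and the Schatten class $S_q$ with $q\ge2$, we obtain $O(n)$ edges and constant lightness at stretch $O(\sqrt{q\cdot\dim})$. The construction is deterministic and reads only the distances.
\end{abstract}

\section{Introduction}

Let $(X,d)$ be a metric space with $n$ points. In a graph on $X$, the edge $\{x,y\}$ has weight $d(x,y)$. Such a graph $H$ is a \emph{$t$-spanner}, or has \emph{stretch} $t$, if any two points $x,y$ are joined in $H$ by a path of length at most $t\cdot d(x,y)$. It has \emph{hop-diameter} $h$ if these paths can be chosen with at most $h$ edges. Its \emph{lightness} is its weight divided by that of a minimum spanning tree. It is a \emph{$k$-vertex-fault-tolerant $t$-spanner}, or $(k,t)$-VFTS, if deleting any set of at most $k$ points leaves a $t$-spanner of the surviving points.

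The \emph{doubling dimension} $\dim$ is the least number such that $2^{\dim}$ balls of radius $r/2$ always suffice to cover a ball of radius $r$. When $\dim$ is constant, spanners of stretch $1+\epsilon$ are well understood. Chan, Li and Ning~\cite{CLN} combined fault-tolerance with bounded degree, logarithmic hop-diameter and logarithmic lightness. The degree $O(k)$ and lightness $O(k^2)$ that they asked about were eventually attained together by Le, Solomon and Than~\cite{LST}.

These bounds hide a factor exponential in $\dim$, and $\dim$ can be as large as $\log n$. One then has to accept a larger stretch. For arbitrary metrics, stretch $t$ costs $n^{1+\Theta(1/t)}$ edges~\cite{ADDJS}, whereas $n^{1+O(1/t^2)}$ edges suffice in Euclidean space, up to logarithmic factors~\cite{HIS}. We ask what geometry gives such a saving, and when the saving is best possible.

\medskip\noindent\textbf{Our Contributions.}
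Following Ball~\cite{Ball}, a metric space has \emph{Markov type $p$ with constant $M$} if
\[
\E\, d(f(W_0),f(W_j))^p\le M^p\cdot j\cdot \E\, d(f(W_0),f(W_1))^p
\]
for every stationary reversible Markov chain $(W_j)$ on a finite set, every map $f$ from that set to the space, and every $j\ge1$. Thus $s$ steps of length at most $1$ move the walker by at most $Ms^{1/p}$ on average. We use only this consequence. The \emph{drift} $\rho(s)$, defined in Section~\ref{sec:prelim}, is the largest average displacement within $s$ such steps. Throughout, the constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute unless a subscript says otherwise.

\begin{theorem}[VFTS from Slow Walks]\label{thm:main}
Let $(X,d)$ be an $n$-point metric, let $s\ge1$ and $0\le k\le n-2$ be integers, and put $\sigma:=2^{\dim/s}\le n^{1/s}$. For some $t=O(\rho(s))$, the metric has
\begin{enumerate}
\item a $(k,t)$-VFTS with $O((k+\sigma)n)$ edges and lightness $O(k^2+\sigma)$;
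\item a $(k,t)$-VFTS with $O((k+\sigma)n)$ edges, lightness $O(k^2+(k+1)\sigma\log n)$, and hop-diameter $O(\log n)$ after any set of at most $k$ failures.
\end{enumerate}
Both can be computed in deterministic polynomial time from $s$, $k$ and the distances. If $X$ has Markov type $p$ with constant $M$, then $t=O(Ms^{1/p})$.
\end{theorem}

The terms $kn$ and $k^2$ are necessary already on the line. The next theorem shows that $\sigma$ is necessary as well, up to a constant factor in the stretch. We write $\mathcal P_p(\R^m)$ for the $p$-Wasserstein space, which consists of the probability measures on $\R^m$ with finite $p$-th moment under the optimal transport distance.

\begin{theorem}[Matching Lower Bound]\label{thm:lower}
Let $1\le p\le2$ and $t\ge1$, and let $b\ge1$ and $n\ge2^b$ be integers. There is an $n$-point metric of doubling dimension $O(b)$ and Markov type $p$ with constant $1$ in which every $t$-spanner has $\Omega(2^{b/(6t^p)}n)$ edges and lightness $\Omega(2^{b/(6t^p)})$. Such a metric exists inside $\mathcal P_p(\R^3)$ if $p>1$, and inside a complete flat Riemannian manifold if $p=2$.
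\end{theorem}

Known estimates of Markov type (Fact~\ref{fact:markov}) give the following consequences, which we state for $k=0$.

\begin{corollary}[Concrete Spaces]\label{cor:spaces}
Let $t$ exceed a sufficiently large absolute constant.
\begin{enumerate}
\item For $n$ points in $\mathcal P_p(\R^m)$, where $1<p\le2$ and $m\ge3$, the worst-case size and lightness of $t$-spanners are $n^{1+\Theta(1/t^p)}$ and $n^{\Theta(1/t^p)}$, up to constant factors. The same holds with $p=2$ for the class of Alexandrov spaces of nonnegative curvature.
\item For $q\ge2$ and every integer $s\ge1$, any $n$ points in $L_q$ or in the Schatten class $S_q$ have an $O(\sqrt{qs})$-spanner with $O(2^{\dim/s}n)$ edges and lightness $O(2^{\dim/s})$. In $L_p$ with $1\le p\le2$, the same bounds hold with stretch $O(s^{1/p})$.
\end{enumerate}
\end{corollary}

The sign of the curvature matters. We also show that CAT(0) spaces can require $n^{1+\Omega(1/t)}$ edges, just as arbitrary metrics do.

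\medskip\noindent\emph{Research Background.}
Har-Peled, Indyk and Sidiropoulos~\cite{HIS} obtained the Euclidean bound from locality-sensitive hashing. Filtser and Neiman~\cite{FN} converted random partitions into light spanners for $\ell_p$ with $1<p\le2$ and for doubling metrics. Their conversion loses logarithmic factors in the size and a factor $t\log^2n$ in the lightness. Le and Solomon~\cite{LS} gave a general reduction from light spanners to sparse ones.

For $\ell_q$ with $q>2$, the best known trade-off is stretch $O_q(\sqrt s)$ with $\widetilde O(n^{1+1/s})$ edges, due to Krauthgamer, Petruschka and Sapir~\cite{KPS}, building on~\cite{KP25}; see also Naor and Ren~\cite{NR}. These works pass to Euclidean space through the Mazur map. Corollary~\ref{cor:spaces} has dependence $\sqrt q$ on $q$, has no logarithmic loss in size or weight, and replaces $\log n$ by $\dim$. For Wasserstein and nonnegatively curved spaces, we know of no earlier bound that improves on the one for arbitrary metrics. These spaces contain snowflakes of expanders~\cite{ANN}, which obstructs a reduction to Euclidean space.

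On the lower bound side, $n^{1+\Omega(1/t^2)}$ edges are necessary for Euclidean spanners with \emph{two hops}~\cite{HIS}. Krauthgamer and Petruschka~\cite{KP26} recently simplified the proof and showed that its hard instance becomes easy with three hops. Theorem~\ref{thm:lower} allows any number of hops. Its instances are not Euclidean, so it does not settle their question about $\ell_2$ itself.

\medskip\noindent\textbf{Our Techniques.}
The main task is to sparsify a graph whose edges have length at most $r$, so that each edge is replaced by a path of length $O(\rho(s)r)$. Linial, Magen and Naor~\cite{LMN} used Markov type to show that graphs of large girth are badly distorted in Euclidean space. This suggests that a dense graph must curl up. But a walk of $s$ steps has length up to $sr$ even when its ends are close, so we have to find new edges that many walks can share.

\smallskip\noindent\emph{Walkers Finding Clusters.}
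Run a random walk for $O(s)$ steps and round its endpoint to a net at scale $\rho(s)r$. Given the starting point, this destination has entropy $O(\dim)$. Hence some step reveals only $O(\dim/s)$ bits about it. At that step, the two ends of a typical edge assign comparable probabilities to the destination. A level set of these probabilities has small diameter and retains an $\Omega(1/\sigma)$ fraction of the average degree.

Entropy increments are a classical tool for random walks~\cite{KV,BDKY}, and level sets of walk distributions are used in this spirit by Arora, Barak and Steurer~\cite{ABS}. Andoni et al.~\cite{ANNRW} derived data-dependent partitions from a different invariant, the nonlinear spectral gap.

\smallskip\noindent\emph{Size and Lightness.}
We repeatedly wire up a dense cluster and delete its edges. Done directly, this loses a logarithmic factor, which we avoid by first moving vertices of high degree to a few hubs. A second logarithmic factor would come from the number of scales. We avoid it by processing only those pairs that the smaller scales have left far apart, and by charging them to a shrinking tree.

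\smallskip\noindent\emph{Fault-Tolerance.}
As in~\cite{CLN}, we use $k+1$ colors, one of which escapes all failures. Since we can afford a constant factor in the stretch, one coloring serves all scales, and the cost in edges is additive.

\smallskip\noindent\emph{Snowflakes.}
The hard instances are $p$-th roots of graph metrics of large girth. A spanner may use pairs that are not edges of the graph, but a rank argument shows that doing so saves nothing.

\medskip\noindent\textbf{Future Direction.}
The main remaining question is whether the exponent $1/t^2$ is optimal inside $\ell_2$. It would also be interesting to find the leading constant in the stretch, which we have not tried to optimize. Maximum degree cannot be added to our trade-off: a $t$-spanner of the regular simplex has hop-diameter at most $t$, and so it has a vertex of degree $\Omega(n^{1/t})$.

\section{Preliminaries}\label{sec:prelim}

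Logarithms and the entropy $\Ent$ are in base $2$. We assume $n\ge2$, so that $1\le\dim\le\log n$, and we scale the metric so that all nonzero distances exceed $4$. We may assume $s\le\lceil\log n\rceil$, since $\sigma\le2$ at that value. The weight of a graph $H$ is $w(H)$.

An \emph{$r$-packing} is a set whose pairwise distances exceed $r$. An \emph{$r$-net} of a set is a maximal $r$-packing in it; every point of the set is then within distance $r$ of the net.

\begin{fact}[Packings and Spanning Trees]\label{fact:packing}
Let $N\subseteq Y\subseteq X$, where $N$ is an $r$-packing.
\begin{enumerate}
\item For an integer $a\ge1$, a ball of radius $ar$ contains at most $2^{a\cdot\dim}$ points of $N$.
\item $w(\MST(Y))\le2w(\MST(X))$, and if $|N|\ge2$ then $r|N|\le2w(\MST(Y))$.
\end{enumerate}
\end{fact}

For the first item, halve the radius $a$ times and note that $ar/2^a\le r/2$. For the second, shortcut an Euler tour of the spanning tree.

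\medskip\noindent\textbf{Walks and Drift.}
An \emph{$r$-graph} is a simple graph whose vertices are points of $X$ and whose edges have length at most $r$. If it has an edge, its \emph{stationary walk} $W_0,W_1,\ldots$ starts at a vertex chosen with probability proportional to its degree and always moves to a uniformly random neighbor. Each pair $(W_i,W_{i+1})$ is a uniformly random oriented edge.

The \emph{drift} $\rho(s)$ is the least number such that
\[
\E\,d(W_0,W_j)\le\rho(s)\cdot r
\]
for all $r>0$, all $r$-graphs with an edge, and all $j\le s$. It is nondecreasing in $s$, and $\rho(1)=1$. Stationarity and the triangle inequality give $\rho(as)\le a\rho(s)$ for integers $a\ge1$; in particular $\rho(s)\le s$. By Jensen's inequality, Markov type $p$ with constant $M$ implies $\rho(s)\le Ms^{1/p}$.

We abbreviate $\rho:=\rho(s)$. The quantities $\rho$, $\dim$ and $\sigma$ always refer to $X$, even when we work in a subset.

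\begin{fact}[Spaces with Markov Type]\label{fact:markov}
The following spaces, and hence their subsets, have the stated Markov type.
\begin{enumerate}
\item For $1\le p\le2$, the spaces $L_p$ and $\ell_2$~\cite{Ball} and $\mathcal P_p(\R^m)$~\cite{Zol} have Markov type $p$ with constant $1$.
\item For $q\ge2$, the spaces $L_q$ and $S_q$ have Markov type $2$ with constant $O(\sqrt q)$. This follows from~\cite{NPSS} and the smoothness estimates of~\cite{BCL}.
\item Alexandrov spaces of nonnegative curvature, which include complete flat manifolds, have Markov type $2$ with constant $1+\sqrt2$~\cite{Ohta}.
\end{enumerate}
\end{fact}

\section{Walkers Finding Clusters: Dense Subgraphs of Small Diameter}\label{sec:walk}

For a vertex set $S$ of a graph, let $e(S)$ be the number of edges inside $S$. Diameters are measured in $d$. This section proves the following lemma, the only step of the construction that uses the drift or the dimension.

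\begin{lemma}[Dense Cluster]\label{lem:cluster}
Let $F=(V,E)$ be an $r$-graph with $E\ne\emptyset$. In polynomial time one can find a nonempty set $S\subseteq V$ such that $F[S]$ is connected,
\[
\diam(S)\le252\rho r\qquad\text{and}\qquad\frac{e(S)}{|S|}\ge\frac1{48\sigma}\cdot\frac{|E|}{|V|}.
\]
\end{lemma}

\noindent\textbf{Destinations.}
Discard the isolated vertices, and run the stationary walk for $m:=18s$ steps. Put
\[
D:=\max\Big\{r,\ \max_{j\le m}\E\,d(W_0,W_j)\Big\}\le18\rho r .
\]
Fix a $D$-net $N$ of $V$ and assign each vertex to a nearest net point. The \emph{destination} $Z$ is the net point assigned to $W_m$. By stationarity,
\begin{equation}\label{eq:near}
\E\,d(W_i,Z)\le2D\qquad(0\le i\le m).
\end{equation}
Let $q_i(v,z):=\Pr[Z=z\mid W_i=v]$ and $h_i:=\Ent(Z\mid W_i)=-\E\log q_i(W_i,Z)$.

\begin{lemma}[Some Step Reveals Little]\label{lem:entropy}
There is an index $0\le i<m$ with $h_i-h_{i+1}\le\dim/(3s)$.
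\end{lemma}
\begin{proof}
Let $J:=\lfloor d(W_0,Z)/D\rfloor+1$. By~\eqref{eq:near}, $\E J\le3$. Comparing the law of $J$ with the distribution $(2^{-j})_{j\ge1}$ gives $\Ent(J)\le\E J$. Given $W_0$ and $J$, the destination is a net point in a known ball of radius $JD$, so by Fact~\ref{fact:packing} it takes at most $2^{J\cdot\dim}$ values. Therefore
\[
h_0\le\Ent(J)+\Ent(Z\mid W_0,J)\le3+3\dim\le6\dim .
\]
Since $h_m=0$, one of the $m=18s$ differences $h_i-h_{i+1}$ is at most $\dim/(3s)$.
\end{proof}

Fix such an index $i$. Call a triple $(u,v,z)$ \emph{good} if $d(v,z)\le6D$ and $q_i(u,z)\ge q_{i+1}(v,z)/(8\sigma)$.

\begin{lemma}[Neighbors Often Agree]\label{lem:good}
The triple $(W_i,W_{i+1},Z)$ is good with probability at least $1/3$.
\end{lemma}
\begin{proof}
Let
\[
L:=\log\frac{q_{i+1}(W_{i+1},Z)}{q_i(W_i,Z)},
\]
so that $\E L=h_i-h_{i+1}$. By the Markov property, given $(W_i,W_{i+1})=(u,v)$, the law of $Z$ is $q_{i+1}(v,\cdot)$. The conditional expectation of $2^{-L}$ is therefore at most $\sum_zq_i(u,z)=1$. Since $\max\{L,0\}\le L+2^{-L}$, we get
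\[
\E\max\{L,0\}\le\frac{\dim}{3s}+1=\frac13\log(8\sigma).
\]
By Markov's inequality, $L>\log(8\sigma)$ has probability at most $1/3$. By~\eqref{eq:near}, so does $d(W_{i+1},Z)>6D$. If neither event occurs, the triple is good.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
For $z\in N$ and $v\in V$, define
\[
f_z(v):=\begin{cases}\max\{q_i(v,z),\,q_{i+1}(v,z)\}&\text{if }d(v,z)\le7D,\\0&\text{otherwise.}\end{cases}
\]
For $0<\theta\le1$, the level set $S_{z,\theta}:=\{v:f_z(v)\ge\theta\}$ has diameter at most $14D\le252\rho r$. Moreover,
\begin{equation}\label{eq:vertices}
\sum_z\int_0^1|S_{z,\theta}|\,d\theta=\sum_v\sum_zf_z(v)\le2|V|.
\end{equation}
Suppose that $\{u,v\}\in E$ and $(u,v,z)$ is good. As $r\le D$, both $u$ and $v$ are within $7D$ of $z$. Hence $\min\{f_z(u),f_z(v)\}\ge q_{i+1}(v,z)/(8\sigma)$. The walk produces this triple with probability $q_{i+1}(v,z)/(2|E|)$. Summing over both orientations of all edges and using Lemma~\ref{lem:good}, we obtain
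\begin{equation}\label{eq:edges}
\sum_z\int_0^1e(S_{z,\theta})\,d\theta=\sum_{\{u,v\}\in E}\sum_z\min\{f_z(u),f_z(v)\}\ge\frac12\cdot\frac1{8\sigma}\cdot\frac{2|E|}3=\frac{|E|}{24\sigma}.
\end{equation}
By~\eqref{eq:vertices} and~\eqref{eq:edges}, some nonempty level set has the required ratio $e(S)/|S|$. So does one of the connected components that it induces.

The numbers $D$ and $q_i(v,z)$ are computed from powers of the transition matrix. There are at most $m|V|^2$ nonempty level sets over all $i$ and $z$, and we take the component with the largest ratio among all of them. This requires no knowledge of $\rho$ or $\dim$.
\end{proof}

\section{Achieving Small Size at a Single Scale}\label{sec:single}

We say that a graph $H$ \emph{bridges} an $r$-graph $F$ if the ends of every edge of $F$ are joined in $H$ by a path with $O(\rho)$ edges and length $O(\rho r)$.

A star would bridge the edges inside a cluster, but its weight would be too large by a factor $\rho$. We use the idea behind shallow-light trees~\cite{KRY} instead.

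\begin{lemma}[Wiring a Cluster]\label{lem:wire}
Let $S$ induce a connected subgraph of an $r$-graph, with $|S|\ge2$, and let $\lambda:=\lceil\diam(S)/r\rceil$. There is a graph on $S$ with at most $3|S|$ edges and weight at most $3r|S|$, in which any two points are joined by a path with at most $2\lambda$ edges and length at most $4\lambda r$.
\end{lemma}
\begin{proof}
Take a spanning tree of the induced subgraph and its Euler tour $v_0,\ldots,v_{2|S|-2}$. Keep the tree, and join $v_0$ to $v_\lambda,v_{2\lambda},\ldots$. This adds at most $2|S|/\lambda$ edges, each of length at most $\lambda r$. Every point reaches $v_0$ by fewer than $\lambda$ tree edges followed by at most one new edge.
\end{proof}

\begin{lemma}[Peeling Clusters]\label{lem:peel}
Let $\nu>0$ and $a\ge1$, and let $F$ be an $r$-graph with at most $\nu$ vertices and at most $a\nu$ edges. Then $F$ is bridged by a graph on the same vertices with $O(\sigma\nu(1+\ln a))$ edges and weight $O(r\sigma\nu(1+\ln a))$.
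\end{lemma}
\begin{proof}
While more than $\nu$ edges remain, apply Lemma~\ref{lem:cluster} to the remaining graph, wire the resulting set $S$ by Lemma~\ref{lem:wire}, and delete the edges inside $S$. Output all wirings together with the edges left at the end. This graph bridges $F$.

A round that starts with $\mu$ edges has $|S|\le48\sigma\nu\cdot e(S)/\mu$. In the last round, $e(S)/\mu\le1$. In each earlier round, $e(S)/\mu\le\ln\frac{\mu}{\mu-e(S)}$, and these logarithms sum to at most $\ln a$. So the sizes of the clusters sum to at most $48\sigma\nu(1+\ln a)$.
\end{proof}

We now remove the logarithm. The next lemma is the main result of this section.

\begin{lemma}[Single-Scale Spanner]\label{lem:single}
Every $r$-graph $F=(V,E)$ is bridged by a graph on $V$ with $O(\sigma|V|)$ edges and weight $O(r\sigma|V|)$.
\end{lemma}
\begin{proof}
Ignore isolated vertices. A vertex has \emph{class} $j\ge0$ if its degree lies in $[2^j,2^{j+1})$. The class of an edge is the smaller of the classes of its ends. There are at most $2^{j+1}|V|$ edges of class $j$.

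Choose a maximal set $U_j$ of class-$j$ vertices with pairwise disjoint neighborhoods, so that $|U_j|\le2^{-j}|V|$. Every class-$j$ vertex $v$ has a common neighbor with some \emph{hub} $\pi(v)\in U_j$, possibly itself. Add the edge $\{v,\pi(v)\}$ if $\pi(v)\ne v$. These are at most $|V|$ edges, each of length at most $2r$.

Let $F_j$ have the edge $\{\pi(u),\pi(v)\}$ for every class-$j$ edge $\{u,v\}$ with $\pi(u)\ne\pi(v)$. It is a $5r$-graph on $\bigcup_{i\ge j}U_i$. Lemma~\ref{lem:peel} applies to it with $\nu=2^{1-j}|V|$ and $a=4^j$. The resulting graphs, together with the hub edges, bridge $F$. The bounds follow because $\sum_{j\ge0}2^{1-j}(1+j\ln4)=O(1)$.
\end{proof}

\section{Achieving Small Lightness and Hop-Diameter}\label{sec:scales}

Fix $Y\subseteq X$ with $|Y|\ge2$. In this section, $\Delta$ and $\MST$ denote the diameter and a minimum spanning tree of $Y$. We combine the scales in two ways, one for each part of Theorem~\ref{thm:main}.

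\subsection{A Skeleton with Few Active Points}

We first build a spanner of constant stretch that may be dense, but has few vertices at each scale. Charging arguments for this purpose were developed by Chechik and Wulff-Nilsen~\cite{CW} and by Le and Solomon~\cite{LS}. We give a self-contained version, which is short because constant stretch is enough here.

\medskip\noindent\textbf{Construction.}
Let $r_i:=100^i$, and let $\ell$ be the first index with $r_\ell\ge\Delta$. We build graphs $G_0\subseteq G_1\subseteq\cdots$ on $Y$, and write $\delta_i$ for the shortest-path metric of $G_i$. Start with $G_0:=\MST$ and $N_0:=Y$. For $i=0,\ldots,\ell$, let
\[
E_i:=\big\{\{u,v\}\subseteq N_i:\ d(u,v)\le11r_i\ \text{ and }\ \delta_i(u,v)>100r_i\big\},\qquad G_{i+1}:=G_i\cup E_i,
\]
and let $N_{i+1}$ be a $4r_{i+1}$-net of $N_i$ \emph{in the metric $\delta_{i+1}$}. Let $V_i$ be the set of endpoints of $E_i$. In the metric $\delta_i$, the set $N_i$ is a $4r_i$-packing, and by induction every point of $Y$ is within $5r_i$ of it.

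\begin{lemma}[Stretch and Size of the Skeleton]\label{lem:skeleton}
The graph $G_{\ell+1}$ is an $O(1)$-spanner of $Y$. Every edge of $E_i$ has length greater than $r_i/100$, and $\sum_i|V_i|\le2|Y|$.
\end{lemma}
\begin{proof}
Suppose $d(x,y)\le r_i$, and take $u,v\in N_i$ within $\delta_i$-distance $5r_i$ of $x,y$ respectively. Since $d\le\delta_i$, we have $d(u,v)\le11r_i$, and hence $\delta_{i+1}(u,v)\le100r_i$. Thus
\begin{equation}\label{eq:skeleton}
d(x,y)\le r_i\quad\Longrightarrow\quad\delta_{i+1}(x,y)\le110r_i .
\end{equation}
Taking the least such $i$ proves the stretch bound. For $i\ge1$, implication~\eqref{eq:skeleton} at level $i-1$ shows that no pair at distance at most $r_{i-1}$ belongs to $E_i$. For $i=0$, the length bound follows from our scaling.

Give each point of $V_i\cap N_{i+1}$ one of its neighbors in $E_i$. Because $N_{i+1}$ is a $400r_i$-packing in $\delta_{i+1}$, these neighbors are distinct and lie outside $N_{i+1}$. Hence $|V_i|\le2(|N_i|-|N_{i+1}|)$, and the sum telescopes.
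\end{proof}

\noindent\textbf{Backbones.}
The following trees appear only in the analysis. View $G_i$ as a continuous space in which each edge is a segment. A \emph{level-$i$ backbone} is a finite tree $T$ with nonnegative edge lengths, also viewed as a continuous space, together with a $1$-Lipschitz map $\varphi:T\to G_i$ such that every point of $Y$ is within $\delta_i$-distance $r_i$ of $\varphi(T)$. The tree $\MST$ is a level-$0$ backbone.

\begin{lemma}[Active Points Shrink the Backbone]\label{lem:backbone}
For every level-$i$ backbone $T$, there is a level-$(i+1)$ backbone of weight at most $w(T)-r_i|V_i|/1596$. Consequently, $\sum_ir_i|V_i|=O(w(\MST))$.
\end{lemma}
\begin{proof}
If $E_i$ is empty, keep $T$. Otherwise write $r:=r_i$. For each $u\in V_i$, choose an \emph{anchor} $\bar u\in T$ with $\delta_i(u,\varphi(\bar u))\le r$. Distinct anchors are more than $2r$ apart in $T$. The two anchors of an edge of $E_i$ are more than $98r$ apart; in particular $w(T)>98r$.

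\smallskip\noindent\emph{Cutting the tree into pieces.}
By subdividing edges and inserting edges of length zero, we may assume that the anchors are nodes and that $T$ is rooted with at most two children per node. While the remaining tree weighs more than $42r$, descend from the root to a lowest point that has weight at least $14r$ below it. This weight is at most $28r$. Insert an edge of length zero above that point, and detach the part below as a \emph{piece}. The final remainder is also a piece.

Each piece weighs between $14r$ and $42r$. The pieces, joined by the inserted edges, are the nodes of a tree $\mathcal T$. The anchors of an edge of $E_i$ lie in distinct, nonadjacent pieces, because $98r>84r$. So $\mathcal T$ has at least three nodes.

If a piece contains two or more anchors, the balls of radius $r$ around them in the piece are disjoint and each weighs at least $r$. So a piece contains at most $42$ anchors, and at least $|V_i|/42$ pieces contain one.

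Call a piece \emph{plain} if it and its neighbors all have degree $2$ in $\mathcal T$. Let $a$ be the number of leaves of $\mathcal T$. The sum of $\deg-2$ over the nodes of degree at least $3$ is $a-2$. Hence the number of pieces that are not plain is at most
\[
\sum_{Q:\,\deg Q\ne2}(1+\deg Q)\le2a+4a=6a .
\]

\noindent\emph{Case 1: $a\ge|V_i|/504$.}
Discard all leaf pieces. What remains is a tree, and we have saved at least $14ra\ge r|V_i|/36$.

\smallskip\noindent\emph{Case 2: $a<|V_i|/504$.}
The set $\mathcal A$ of plain pieces that contain an anchor has size at least $|V_i|/84$. For each $Q\in\mathcal A$, fix an edge $\{u,v\}\in E_i$ with $\bar u\in Q$, and let $Q^*$ be the piece containing $\bar v$.

Draw an arc from $Q$ to each other piece $Q'\in\mathcal A$ that is within distance $3$ of $Q$, or within distance $1$ of $Q^*$, in $\mathcal T$. On a path of length at most $3$ between plain pieces, every node has degree $2$. So at most six arcs of the first kind leave $Q$. If an arc of the second kind leaves $Q$, then $Q^*$ has degree $2$, so there are at most three of these. A digraph of out-degree at most $9$ is $19$-colorable. We can thus choose $\mathcal U\subseteq\mathcal A$ spanning no arc, with $|\mathcal U|\ge|V_i|/1596$.

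Call the neighbors of the pieces in $\mathcal U$ \emph{links}. There are $2|\mathcal U|$ links, they are pairwise nonadjacent, and each has degree $2$. Removing them leaves $2|\mathcal U|+1$ components, and the links act as the edges of a tree on these components. Each $Q\in\mathcal U$ is a component by itself, and $Q^*$ is neither a link nor a member of $\mathcal U$.

For each $Q\in\mathcal U$, with its fixed edge $\{u,v\}$, add a new edge of length $13r$ from $\bar u$ to $\bar v$. Map it onto a route in $G_{i+1}$ that goes from $\varphi(\bar u)$ through $u$ and $v$ to $\varphi(\bar v)$ and has length at most $r+11r+r$. Each member of $\mathcal U$ meets only its own new edge, so the new edges form a forest on the components. Extend this forest to a spanning tree by restoring $|\mathcal U|$ links, and discard the other $|\mathcal U|$ links. We have saved at least $(14r-13r)|\mathcal U|$.

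\smallskip
In both cases, the new tree maps to $G_{i+1}$ by a map that is $1$-Lipschitz on every edge, and hence on the whole tree. Every discarded piece was adjacent to a retained one. So every point of $Y$ is within $r+42r\le r_{i+1}$ of the new image, and we have a level-$(i+1)$ backbone. The last assertion follows by starting from $\MST$ and summing the savings.
\end{proof}

\begin{lemma}[Light Spanner]\label{lem:light}
The set $Y$ has an $O(\rho)$-spanner with $O(\sigma|Y|)$ edges and weight $O(\sigma)\cdot w(\MST)$.
\end{lemma}
\begin{proof}
Take $\MST$ together with the graphs that Lemma~\ref{lem:single} gives for the $11r_i$-graphs $(V_i,E_i)$. By Lemmas~\ref{lem:skeleton} and~\ref{lem:backbone}, the size and weight are as claimed. An edge of $E_i$ is longer than $r_i/100$ and is replaced by a path of length $O(\rho r_i)$. Hence every edge of the $O(1)$-spanner $G_{\ell+1}$ is stretched by $O(\rho)$.
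\end{proof}

\subsection{A Net Tree with Bridged Cross Edges}

For small hop-diameter we use a net tree and shortcut its lowest levels, as in~\cite{CLN}. The count of non-isolated net points below also appears in~\cite{KP26}.

\begin{fact}[Tree Shortcuts~\cite{SE}]\label{fact:shortcut}
The metric of a weighted tree with $m$ nodes has a $1$-spanner with $O(m)$ edges and hop-diameter $O(\log m)$.
\end{fact}

\begin{lemma}[Short Spanner]\label{lem:short}
The set $Y$ has an $O(\rho)$-spanner with $O(\sigma|Y|)$ edges, hop-diameter $O(\log n)$ and weight $O(\sigma\log n)\cdot w(\MST)$.
\end{lemma}
\begin{proof}
Let $Y_0:=Y$, and let $Y_{i+1}$ be a $2^{i+1}$-net of $Y_i$ in the metric $d$. Join each point of $Y_i\setminus Y_{i+1}$ to a nearest point of $Y_{i+1}$ by a \emph{level-$i$ tree edge}. Let $F_i$ consist of the pairs in $Y_i$ at distance at most $5\cdot2^i$, and let its vertex set $A_i$ be the set of their endpoints. Call level $i$ \emph{low} if $2^i\le\Delta/|Y|$.

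The spanner consists of the tree edges, the graphs given by Lemma~\ref{lem:single} for all $F_i$, and the shortcuts of Fact~\ref{fact:shortcut} for each component of the forest of low tree edges.

\smallskip\noindent\emph{Stretch and hops.}
Suppose $2^{i-1}<d(x,y)\le2^i$. From $x$ and from $y$, climb the tree until reaching $Y_i$. Each climb has length at most $2^{i+1}$, so the two points reached are equal or adjacent in $F_i$. This gives a path of length $O(\rho)\cdot d(x,y)$. The low part of a climb can be shortcut to $O(\log n)$ hops. Only $O(\log n)$ other levels have $|Y_i|\ge2$, and a climb uses at most one edge per level. The middle part of the path has $O(\rho)$ hops, and $\rho\le s\le\lceil\log n\rceil$.

\smallskip\noindent\emph{Size and weight.}
Give each point of $A_i\cap Y_{i+4}$ a neighbor in $F_i$. These neighbors are distinct and lie outside $Y_{i+4}$. So $|A_i|\le2(|Y_i|-|Y_{i+4}|)$ and $\sum_i|A_i|\le8|Y|$, which gives the size bound. It also shows that the low levels weigh $O(\sigma\Delta)$ in total. There are $O(|Y|)$ shortcuts, each of length $O(\Delta/|Y|)$. By Fact~\ref{fact:packing}, each remaining level with $|Y_i|\ge2$ weighs $O(\sigma2^i|Y_i|)=O(\sigma)\cdot w(\MST)$. Since $\Delta\le w(\MST)$, the weight bound follows.
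\end{proof}

\section{$(k,t)$-VFTS with Small Size, Lightness and Hop-Diameter}\label{sec:ft}

We now color the points, and place a spanner from Section~\ref{sec:scales} on each color class. The greedy choice of disjoint balls below is the usual filtering step from facility location~\cite{STA}.

\medskip\noindent\textbf{Bundles and Colors.}
For $x\in X$, let $B_x$ consist of $x$ and its $k$ nearest other points, and let $a_x:=\max_{y\in B_x}d(x,y)$. Scan the points in nondecreasing order of $a_x$. Declare $B_x$ a \emph{bundle} if it is disjoint from all earlier bundles.

Every set $B_x$ meets a bundle $B_z$ with $a_z\le a_x$; denote one such bundle by $B'_x$. All its points are within $3a_x$ of $x$. Color the points of each bundle with the $k+1$ colors $0,\ldots,k$, using each color once. Let $X_c$ be the set of points of color $c$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Join every $x$ to all other points of $B_x\cup B'_x$, and call these edges \emph{local}. For every color $c$ with $|X_c|\ge2$, add a spanner $H_c$ of $X_c$. For part~1, obtain $H_c$ from Lemma~\ref{lem:light} with $2s$ in place of $s$. This replaces $\sigma$ by $\sqrt\sigma$ and at most doubles the drift. For part~2, obtain it from Lemma~\ref{lem:short}. In both cases, $H_c$ has stretch $t_0=O(\rho)$.

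\smallskip\noindent\emph{Stretch and hops.}
Suppose at most $k$ points fail, and let $x\ne y$ survive. If $d(x,y)<a_x$ then $y\in B_x$, so $\{x,y\}$ is a local edge. The same holds if $d(x,y)<a_y$.

Otherwise, choose a color $c$ with no failed point. Let $x'\in B'_x$ and $y'\in B'_y$ have color $c$. Both $d(x,x')$ and $d(y,y')$ are at most $3d(x,y)$, so $d(x',y')\le7d(x,y)$. Go from $x$ to $x'$, then through $H_c$ to $y'$, and then to $y$. This path avoids the failures, has length at most $(6+7t_0)d(x,y)$, and uses at most two edges outside $H_c$.

\smallskip\noindent\emph{Size.}
There are at most $2(k+1)n$ local edges. The color classes are disjoint, so the graphs $H_c$ have $O(\sigma n)$ edges in total.

\smallskip\noindent\emph{Lightness.}
Take a tour through $X$ of length at most $2w(\MST(X))$. The radius $a_x$ is at most the total length of the $k$ tour edges following $x$. So $\sum_xa_x\le2k\cdot w(\MST(X))$, and the local edges have lightness $O(k^2)$. By Fact~\ref{fact:packing}, the graphs $H_c$ contribute $O((k+1)\sqrt\sigma)=O(k^2+\sigma)$ in part~1, and $O((k+1)\sigma\log n)$ in part~2.

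\smallskip
Apart from Lemma~\ref{lem:cluster} and Fact~\ref{fact:shortcut}, both of which take polynomial time, the construction uses only greedy selections, spanning trees and shortest paths. The number of levels is logarithmic in the ratio of the largest distance to the smallest, and so is polynomial in the input length.
\end{proof}

\section{Snowflakes Need Many Edges: The Lower Bound}\label{sec:lower}

We first recall why the dependence on $k$ is optimal. Every vertex of a $(k,t)$-VFTS has degree at least $k+1$. On $\{1,\ldots,n\}\subset\R$, this forces $\Omega(kn)$ edges and lightness $\Omega(k^2)$.

For the dependence on $t$, we use unweighted graphs $G$ of large girth, and write $d_G$ for their shortest-path metrics. The following bound is classical; we include its short proof.

\begin{fact}[Dense Graphs of Large Girth]\label{fact:girth}
For all integers $m\ge2$ and $g\ge1$, there is a connected $m$-vertex graph with girth greater than $g+1$ and $\Omega(m^{1+1/(g+1)})$ edges.
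\end{fact}
\begin{proof}
Let $a:=\lfloor m^{1/(g+1)}\rfloor$. If $a<4$, take a tree. Otherwise take an edge-maximal graph with maximum degree at most $a$ and girth greater than $g+1$. Any two vertices of degree less than $a$ are within distance $g$, so there are at most $2a^g\le m/2$ of them. The graph thus has at least $ma/4$ edges. Add bridges to make it connected.
\end{proof}

\begin{lemma}[Shortcuts Do Not Help]\label{lem:rank}
Let $p\ge1$, $t\ge1$, $0<\alpha\le1$, and let $g\ge(t/\alpha)^p$ be an integer. Let $G=(V,E)$ be connected with girth greater than $g+1$. Suppose that a metric $d$ on $V$ is at most $1$ on the edges of $G$ and satisfies
\[
d(u,v)\ge\alpha\cdot\min\{d_G(u,v),\,g+1\}^{1/p}\qquad\text{for all }u,v\in V .
\]
Then every $t$-spanner $H$ of $(V,d)$ has at least $|E|$ edges and lightness at least $\alpha|E|/|V|$.
\end{lemma}
\begin{proof}
For each edge $f$ of $H$, fix a shortest path in $G$ between its ends. Let $\ell_f$ be the number of edges of this path, and let $\chi_f\in\mathbb F_2^E$ be its indicator vector.

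Let $e\in E$, and let $P$ be a path in $H$ of length at most $t$ between the ends of $e$. Writing $d(f)$ for the length of $f$, we have
\[
\sum_{f\in P}\min\{\ell_f,g+1\}\le\sum_{f\in P}\Big(\frac{d(f)}\alpha\Big)^p\le\Big(\frac t\alpha\Big)^p\le g .
\]
So $\sum_{f\in P}\ell_f\le g$. The fixed paths for the edges of $P$, together with $e$, form a closed walk in $G$ with at most $g+1$ steps. By the girth assumption this walk lies in a tree, so it traverses every edge an even number of times. Hence $\sum_{f\in P}\chi_f$ is the unit vector of $e$.

The vectors $\chi_f$ therefore span $\mathbb F_2^E$, and $H$ has at least $|E|$ edges. Each has length at least $\alpha$, while a spanning tree of $G$ weighs less than $|V|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m:=2^b$ and $g:=\lceil(2t)^p\rceil$, so that $g+1\le6t^p$. Take $\lfloor n/m\rfloor$ copies of the graph in Fact~\ref{fact:girth}. Choose a root in each copy, and join the roots in a path. Attach the remaining fewer than $m$ vertices as leaves to the first root, and count them as part of its copy.

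The resulting graph $G$ has $n$ vertices, girth greater than $g+1$, and $\Omega(2^{b/(6t^p)}n)$ edges. Consider the \emph{snowflake} $d:=d_G^{1/p}$. Lemma~\ref{lem:rank} with $\alpha=1/2$ gives the claimed size and lightness. Since $d^p$ satisfies the triangle inequality, $d$ has Markov type $p$ with constant $1$.

\smallskip\noindent\emph{Doubling dimension.}
A $d_G$-ball of radius $R$ meets at most $2R+1$ consecutive copies. Each copy has at most $2m$ vertices, all within distance $m$ of its root. If $R\le8m$, the ball has $O(m^2)$ points. Otherwise, every $\lfloor R/8\rfloor$-th root of these copies gives a cover by $O(1)$ balls of radius $R/4$. As $4^{-1/p}\le1/2$, the doubling dimension of $d$ is $O(\log m)=O(b)$.

\smallskip\noindent\emph{Wasserstein space.}
Andoni, Naor and Neiman~\cite{ANN} proved that for $p>1$, the $p$-th root of any finite metric embeds into $\mathcal P_p(\R^3)$ with distortion arbitrarily close to $1$. After scaling, we obtain a subset whose metric lies between $d/2$ and $d$. Lemma~\ref{lem:rank} still applies, and the doubling dimension changes by at most a constant factor. The Markov type is given by Fact~\ref{fact:markov}.

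\smallskip\noindent\emph{Flat manifolds.}
Let $p=2$. We use the classical Abel--Jacobi construction for graphs. Orient the edges of $G$, and let $\Lambda\subset\R^E$ be the group of integer circulations. The quotient $\R^E/\Lambda$ is a complete flat manifold. Fix a vertex $o$, and map each vertex $v$ to the class of an integer unit flow from $o$ to $v$.

The distance between the images of $u$ and $v$ is the least Euclidean norm of an integer unit flow from $u$ to $v$. The support of such a flow contains a path from $u$ to $v$, so its norm is at least $\sqrt{d_G(u,v)}$. A shortest path attains this value. The map is thus an isometric embedding of $d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spaces}]
The upper bounds follow from Theorem~\ref{thm:main} and Fact~\ref{fact:markov}. In the first item, take $s=\lfloor(t/C)^p\rfloor$ for a large absolute constant $C$. The lower bounds follow from Theorem~\ref{thm:lower} with $b=\lfloor\log n\rfloor$.
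\end{proof}

Finally, we turn to nonpositive curvature. Cones over graphs of large girth were used by Gromov and by Kondo~\cite{Kondo} to place expanders in CAT(0) spaces.

\begin{theorem}[No Saving in Nonpositive Curvature]
For all $t\ge1$ and $n\ge2$, some CAT(0) space contains $n$ points whose $t$-spanners all have $\Omega(n^{1+1/(6t)})$ edges.
\end{theorem}
\begin{proof}
Let $g:=\lceil\pi t\rceil$, so that $g+1\le6t$, and take $G$ from Fact~\ref{fact:girth} with $m=n$. Give each edge length $\theta:=2\pi/(g+1)$. Every cycle has length at least $2\pi$, so the Euclidean cone over this metric graph is CAT(0)~\cite{BH}. Place the vertices at distance $1/\theta$ from the apex. Their distances are
\[
d(u,v)=\frac2\theta\,\sin\frac{\min\{\theta\,d_G(u,v),\,\pi\}}2 .
\]
This is at most $d_G(u,v)$ and at least $\min\{d_G(u,v),g+1\}/\pi$. Apply Lemma~\ref{lem:rank} with $p=1$ and $\alpha=1/\pi$.
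\end{proof}

\end{document}
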